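\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\q}{\mathfrak q}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Hk}{H_h^{(k-3)/2}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}

\title[From averages to $L^2$ norms]{Logarithmic improvements for eigenfunction restrictions:\\ from averages to $L^2$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n$, $\phi_\lambda$ a normalized Laplace eigenfunction of frequency $\lambda$, and $H\subset M$ a submanifold of codimension $k$. Canzani and Galkowski gained a factor $\sqrt{\log\lambda}$ in the bound for $\int_H\phi_\lambda\,d\sigma_H$ when $M$ has no conjugate points and $k>\frac{n+1}2$. We prove that on such manifolds the whole restriction obeys the same bound,
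\[
\|\phi_\lambda\|_{L^2(H)}=O\Big(\frac{\lambda^{\frac{k-1}2}}{\sqrt{\log\lambda}}\Big),
\]
for every $H$ with $k\ge3$. For $k=2$ this holds for the part of the restriction with tangential frequency at most $\alpha\lambda$, where $\alpha<1$, and the quasimode version of the estimate fails without that cutoff. These results follow from an inequality valid on every compact manifold, in which the gain is governed by the number of conjugate points along geodesics of length $c\log\lambda$. The proof rests on an uncertainty principle for many observables and on the Morse index theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge2$ with empty boundary, and let $\phi_\lambda$ satisfy
\[
-\Delta_g\phi_\lambda=\lambda^2\phi_\lambda,\qquad \|\phi_\lambda\|_{L^2(M)}=1 .
\]
This article concerns the size of $\phi_\lambda$ on a closed embedded submanifold $H\subset M$ of codimension $k$. One can measure it by an average against a fixed smooth weight or by the $L^2(H)$ norm. The norm controls all averages at once, including those with weights that oscillate at frequency $\lambda$. Nevertheless, for $k\ge3$ the universal bounds for the two quantities agree:
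\begin{equation}\label{e:universal}
\int_H\phi_\lambda\,d\sigma_H=O(\lambda^{\frac{k-1}2}),\qquad
\|\phi_\lambda\|_{L^2(H)}=O(\lambda^{\frac{k-1}2}).
\end{equation}
The first is due to Zelditch \cite{Zel} and holds for every $k$. The second is due to Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu}, whose estimate has an additional factor $\sqrt{\log\lambda}$ when $k=2$. Both bounds in \eqref{e:universal} are attained on the round sphere.

When $H$ is a point and $M$ has no conjugate points, \eqref{e:universal} improves by a factor $\sqrt{\log\lambda}$ \cite{Ber,Bon}. Wyman \cite{Wym} obtained the same improvement for averages when $k\ge2$ and the curvature is negative. Using the geodesic beams of \cite{CGbeams}, Canzani and Galkowski \cite{CG} obtained it for averages in many further situations. In particular, their Theorems 1 and 2 treat $k>\frac{n+1}{2}$ under a hypothesis which only excludes conjugate points of high multiplicity near $H$.

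Less is known about the norm. In non-positive curvature, Chen \cite{Chen} gained $\sqrt{\log\lambda}$ for $L^p(H)$ norms, in a range of exponents that includes $p=2$ only for submanifolds of small dimension. Hezari \cite{Hez} gave improvements for eigenfunctions which equidistribute at small scales, and Brown \cite{Brown} gave little-$o$ improvements for averages with oscillating weights under a non-recurrence assumption. Here we strengthen \cite[Theorems 1, 2 and 4.A]{CG} by replacing the average with the $L^2(H)$ norm and by weakening the assumption on conjugate points. We also determine the codimensions in which the resulting estimate holds.

We pass to semiclassical notation, with $h=\lambda^{-1}$ and
\[
P=-h^2\Delta_g-1,\qquad \|u\|_{H^s_h}=\|(1-h^2\Delta_g)^{s/2}u\|_{L^2(M)} .
\]
Fix $0<\alpha<1$, let $\Delta_H$ be the Laplacian of $H$, and put
\begin{equation}\label{e:R}
\RR u=\begin{cases}u|_H,& k\ge3,\\
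\mathbf 1_{[0,\alpha]}(h\sqrt{-\Delta_H})(u|_H),&k=2.\end{cases}
\end{equation}
If $H=\{x\}$, then $\RR u=u(x)$ in both cases. All estimates below are asserted for every $u$ for which the right hand side is finite. Geodesics have unit speed, and conjugate points are counted with multiplicity.

\begin{theorem}\label{t:noConj}
Suppose that $(M,g)$ has no conjugate points and that $k\ge2$. Then there are $C,h_0>0$ such that for $0<h<h_0$,
\begin{equation}\label{e:main}
\|\RR u\|_{L^2(H)}\le Ch^{\frac{1-k}2}\Big(\frac{\|u\|_{L^2(M)}}{\sqrt{\log h^{-1}}}+\frac{\sqrt{\log h^{-1}}}{h}\|Pu\|_{\Hk}\Big).
\end{equation}
\end{theorem}

Next, let $k>\frac{n+1}2$, $a>0$ and $r_t=a^{-1}e^{-at}$. Given a geodesic with $\gamma(0)\in H$, call a time $t\ge1$ \emph{exceptional} if $d(\gamma(t),H)<r_t$ and $\gamma(t-r_t,t+r_t)$ contains at least $2k-n-1$ points conjugate to $\gamma(0)$. The hypothesis of \cite[Theorems 1 and 2]{CG} is that all exceptional times are smaller than a fixed $t_0$. We allow them to occur arbitrarily late.

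\begin{theorem}\label{t:fewConj}
Let $k>\frac{n+1}2$. Suppose there are $a>0$ and $q\in\mathbb N$ such that, for each geodesic starting on $H$, the exceptional times can be covered by $q$ intervals of length one. Then \eqref{e:main} holds. When $H$ is a point, $C$ and $h_0$ depend only on $(M,g)$, $a$ and $q$.
\end{theorem}

There is also a version with no hypothesis on $(M,g)$. Let $\mathcal N_H(T)$ be the largest number of points conjugate to $\gamma(0)$ in $\gamma(0,T)$, among geodesics with $\gamma(0)\in H$.

\begin{theorem}\label{t:index}
Let $k\ge2$. There are $c=c(M,g)>0$ and $C,h_0>0$ such that for $0<h<h_0$ and $1\le T\le c\log h^{-1}$,
\[
\|\RR u\|_{L^2(H)}\le Ch^{\frac{1-k}2}\sqrt{\frac{1+\mathcal N_H(T)}{T}}\,\Big(\|u\|_{L^2(M)}+\frac Th\|Pu\|_{\Hk}\Big).
\]
\end{theorem}

Since $\mathcal N_H(T)=O(T)$ always, Theorem \ref{t:index} interpolates between \eqref{e:universal} and \eqref{e:main}.

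\begin{remark}
These theorems contain the corresponding bounds for averages. If $k\ge3$, then $|\int_Hwu\,d\sigma_H|\le\|w\|_{L^2(H)}\|\RR u\|_{L^2(H)}$, so the weight $w$ may be any $L^2$ function and may depend on $h$. If $k=2$, the same is true for all $w$ of frequency at most $\alpha/h$. For a fixed smooth $w$, the remaining frequencies contribute $O(h^\infty)\|u\|_{L^2(H)}$, and by the trace inequality \eqref{e:trace} this is absorbed once $h<h_0(w)$.
\end{remark}

\begin{remark}
The estimate \eqref{e:main} is sharp for every $H$. Indeed, the sum of $|\int_H\phi_{\mu}\,d\sigma_H|^2$ over the elements of an orthonormal eigenbasis with $\mu\le\lambda$ is asymptotic to a positive multiple of $\lambda^k$ \cite{Zel}. Hence some window of length $1/\log\lambda$ in $[\lambda,2\lambda]$ contributes at least $c\lambda^{k-1}/\log\lambda$. The projection of $d\sigma_H$ onto that window saturates \eqref{e:main}.
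\end{remark}

For $k=1$ there is no improvement even for averages, as $e^{i\lambda x_1}$ and $H=\{x_1=0\}$ on a flat torus show. The next result completes the picture: on manifolds without conjugate points, \eqref{e:main} holds for the full restriction to every submanifold of codimension $k$ exactly when $k\ge3$.

\begin{theorem}\label{t:sharp}
For every $n\ge3$, the flat torus $\R^n/2\pi\mathbb Z^n$ contains a smooth closed submanifold $H$ of codimension two for which \eqref{e:main} is false with $u|_H$ in place of $\RR u$.
\end{theorem}

The phenomenon behind Theorem \ref{t:sharp} was found by Wang and Zhang \cite{WZ} on $S^3$ and its products. We transfer it to the torus using Brownian motion, in the manner of Montgomery-Smith \cite{MS}. The example concerns quasimodes. We do not decide whether the weaker bound $\|\phi_\lambda\|_{L^2(H)}=O(\lambda^{1/2})$ always holds when $k=2$ and there are no conjugate points.

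\subsection{Results on focal chains}
Theorems \ref{t:noConj}--\ref{t:index} are consequences of a single estimate. Jacobi fields will always be perpendicular to their geodesic. The Wronskian
\begin{equation}\label{e:W}
\W(Y,Z)=\langle Y',Z\rangle-\langle Y,Z'\rangle
\end{equation}
of two Jacobi fields does not depend on time.

\begin{definition}\label{d:chain}
A \emph{$(T,r)$-focal chain of length $m$} consists of a geodesic $\gamma$ with $\gamma(0)\in H$, times $0=t_1<\dots<t_m\le T$ with $t_{i+1}-t_i\ge1$ and $d(\gamma(t_i),H)\le r$, and $(k-1)$-dimensional spaces $W_i$ of Jacobi fields along $\gamma$ vanishing at $t_i$, such that
\[
|\W(Y,Z)|\le r\,|Y'(t_i)|\,|Z'(t_j)|,\qquad Y\in W_i,\ Z\in W_j .
\]
We write $\q_H(T,r)$ for the largest length of such a chain. Thus $1\le\q_H(T,r)\le T+1$.
\end{definition}

For $r=0$, a focal chain describes an infinitesimal wave front which focuses on $H$, in $k-1$ directions, at each of the times $t_i$.

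\begin{theorem}\label{t:chain}
Let $k\ge2$. There are $\e=\e(n)>0$, $c=c(M,g)>0$ and $C,h_0>0$ such that for $0<h<h_0$ and $1\le T\le c\log h^{-1}$,
\[
\|\RR u\|_{L^2(H)}\le Ch^{\frac{1-k}2}\sqrt{\frac{\q_H(T,h^\e)}{T}}\,\Big(\|u\|_{L^2(M)}+\frac Th\|Pu\|_{\Hk}\Big).
\]
When $H$ is a point, $C$ and $h_0$ depend only on $(M,g)$.
\end{theorem}

As in \cite{CGbeams}, the gain comes from Egorov's theorem up to a logarithmic time, combined with almost orthogonality of the time translates of a wave. There, orthogonality is a consequence of the disjointness of non-self looping tubes. For the $L^2(H)$ norm every geodesic that meets $H$ is relevant, and such a geodesic may return to $H$ about $T$ times in time $T$, so we need another source of orthogonality.

A wave emitted from $H$ is concentrated on the geodesics that meet $H$, at a scale much finer than $h^{1/2}$. By the uncertainty principle, the constraints coming from two different meetings are compatible only if their Poisson brackets nearly vanish. These brackets are Wronskians of Jacobi fields, and many pairwise vanishing Wronskians force conjugate points.

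\subsection{Outline of the paper}
Sections \ref{s:uncertainty} and \ref{s:jacobi} contain the two tools: an uncertainty principle for many observables, and a lower bound for the Morse index. Section \ref{s:windows} combines them to prove Theorem \ref{t:chain}. Theorems \ref{t:noConj}--\ref{t:index} are deduced in Section \ref{s:few}, and Theorem \ref{t:sharp} is proved in Section \ref{s:torus}.

\subsection{Index of notation}
Norms without a subscript are $L^2$ norms or operator norms between $L^2$ spaces. We write $Ru=u|_H$, $\Lambda=\sqrt{-\Delta_g}$, $E_I=\mathbf 1_I(\Lambda)$, and $U(t)=e^{it(\Lambda-\lambda)}$ with $\lambda=h^{-1}$. The Hamiltonian flow of $p=|\xi|_g$ is $\varphi_t$. We fix a semiclassical quantization $\Op$ on $M$ which sends real symbols to self-adjoint operators and $1$ to the identity. The symbols $\RR$, $\W$ and $\q_H$ are defined in \eqref{e:R}, \eqref{e:W} and Definition \ref{d:chain}.

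\section{Almost commuting observables and almost orthogonality}\label{s:uncertainty}

The goal of this section is Proposition \ref{p:bessel}. It bounds a sum of approximate null vectors of many observables in terms of the largest number of these observables that nearly commute. We treat affine observables first. Throughout, $1\le K\le n$ and the indices $a,a'$ run over $1,\dots,K$.

For a real affine function $\ell$ on $\R^{2n}$, let $\hat\ell=\ell(x,D)$, a self-adjoint operator on $L^2(\R^n)$. The commutator $[\hat\ell,\hat\ell']=-i\{\ell,\ell'\}$ is a constant. It depends only on the linear parts $d\ell,d\ell'$ and has modulus at most $|d\ell||d\ell'|$.

\begin{lemma}\label{l:two}
Suppose that $\omega=|\{\ell,\ell'\}|>0$, that $\|v\|,\|v'\|\le1$, and that $\|\hat\ell v\|,\|\hat\ell'v'\|\le r$. Then $|\langle v,v'\rangle|\le Cr\omega^{-1/2}$.
\end{lemma}

\begin{proof}
After conjugation by a metaplectic operator and a phase space translation, $\hat\ell=x_1$ and $\hat\ell'=\pm\omega D_{x_1}$. View $v,v'$ as functions of $x_1$ with values in $L^2(\R^{n-1})$. Cauchy--Schwarz with the weight $r^2+x_1^2$ gives $\|v\|_{L^1}^2\le2\pi r$. Moreover, $\|v'\|_{L^\infty}^2\le2\|v'\|\|D_{x_1}v'\|\le2r/\omega$.
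\end{proof}

\begin{lemma}\label{l:linear}
There are $N,C,\eta_0>0$, depending only on $n$, with the following property. Let $0<\eta<\eta_0$, $q\ge1$ and $|J|\le\eta^{-1}$. For $j\in J$ let $\ell_j^a$ be real affine functions with $|d\ell_j^a|\le\eta^{-1}$, and set
\[
X_j^a=\hat\ell_j^a,\qquad \omega_{ij}=\max_{a,a'}|\{\ell_i^a,\ell_j^{a'}\}| .
\]
Assume that every $J'\subset J$ with $\omega_{ij}\le\eta$ for all $i,j\in J'$ has at most $q$ elements. Then for all Schwartz functions $v_j$,
\begin{equation}\label{e:linear}
\Big\|\sum_{j\in J}v_j\Big\|^2\le Cq\sum_{j\in J}\Big(\|v_j\|^2+\eta^{-2N}\sum_a\|X_j^av_j\|^2\Big).
\end{equation}
\end{lemma}

Uncertainty relations governed by a commutation graph have been studied for finite dimensional systems, see \cite{GHG}. Here we use an induction on dimension, which makes $N$ independent of $q$.

\begin{proof}
We prove the following statement for $d=0,1,\dots,2n$.

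\smallskip
\noindent$\mathcal P(d)$: \emph{For every $b\ge1$ there is $N(d,b)$ such that the following holds for small $\eta$. Let $I\subset J$, and let $S$ be a subspace of codimension $d$ in the space of linear forms on $\R^{2n}$, with}
\begin{equation}\label{e:S}
|\{\ell_j^a,s\}|\le\eta^{4+6d}|s|,\qquad j\in I,\ s\in S .
\end{equation}
\emph{If $\|v_j\|\le1$ and $\|X_j^av_j\|\le\eta^{N(d,b)}$ for $j\in I$, then}
\[
\Big\|\sum_{j\in I}v_j\Big\|^2\le(d+1)(q+1)\sum_{j\in I}\|v_j\|^2+\eta^b .
\]

To obtain \eqref{e:linear}, normalize the sum on its right hand side to be $1$ and apply $\mathcal P(2n)$ with $S=\{0\}$ and $b=1$.

Let $I_0$ consist of those $j\in I$ for which every $d\ell_j^a$ lies within $\eta^3$ of $S$. For $i,j\in I_0$, \eqref{e:S} gives $\omega_{ij}\le\eta^3+\eta^2\le\eta$. Therefore $|I_0|\le q$ and
\begin{equation}\label{e:I0}
\Big\|\sum_{I_0}v_j\Big\|^2\le q\sum_{I_0}\|v_j\|^2 .
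\end{equation}
If $d=0$ then $I_0=I$, which proves $\mathcal P(0)$. Now let $d\ge1$, assume $\mathcal P(d-1)$, and put $I_1=I\setminus I_0$ and $D=d(q+1)$. We claim that
\begin{equation}\label{e:I1}
\Big\|\sum_{I_1}v_j\Big\|^2\le(1+D)\sum_{I_1}\|v_j\|^2+\eta^{b+1}.
\end{equation}
Together with \eqref{e:I0} and the inequality $\|v+v'\|^2\le(q+1+D)\big(\frac{\|v\|^2}q+\frac{\|v'\|^2}{1+D}\big)$, this yields $\mathcal P(d)$.

Choose $N'\ge\max\{N(d-1,2b+6),\,6n\}$ and define
\[
L=\eta^{-N'-1},\qquad\sigma=\eta^{b+4}L^{-2},\qquad r=\eta^{N(d,b)}=\eta^{2b+8}\sigma^{1/2}.
\]
For distinct $i,j\in I_1$, write $i\sim j$ if $\omega_{ii},\omega_{jj},\omega_{ij}\le\sigma$. If $i\neq j$ and $i\not\sim j$, we apply Lemma \ref{l:two} to $(v_i,v_i)$, $(v_j,v_j)$ or $(v_i,v_j)$ and find
\begin{equation}\label{e:nonadj}
|\langle v_i,v_j\rangle|\le C(r\sigma^{-1/2})^{1/2}=C\eta^{b+4}.
\end{equation}

For the remaining pairs, fix a smooth even probability density $\phi$ supported in the unit ball of $\R^K$, and introduce the self-adjoint contractions
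\[
\Pi_j=\int_{\R^K}e^{iz\cdot X_j}L^{-K}\phi(z/L)\,dz .
\]
They satisfy
\begin{equation}\label{e:Pi}
\|\Pi_jv_j-v_j\|\le CLr,\qquad\|[\Pi_i,\Pi_j]\|\le CL^2\omega_{ij},\qquad\|X_j^a\Pi_j\|\le C(L^{-1}+L\omega_{jj}).
\end{equation}
The first bound follows from $\|(e^{iA}-1)v\|\le\|Av\|$. The second follows from the Weyl relation $e^{iA}e^{iA'}=e^{-[A,A']}e^{iA'}e^{iA}$. For the third, note that $(X_j^a-D_{z_a})e^{iz\cdot X_j}$ is $e^{iz\cdot X_j}$ times a scalar of size $O(|z|\omega_{jj})$, and integrate by parts.

If $i\sim j$, the first two bounds in \eqref{e:Pi} give
\[
\langle v_i,v_j\rangle=\langle\Pi_iv_i,\Pi_jv_j\rangle+O(\eta^{b+4})=\langle\Pi_jv_i,\Pi_iv_j\rangle+O(\eta^{b+4}).
\]
Combining this with \eqref{e:nonadj}, and using that there are at most $\eta^{-2}$ pairs, we obtain
\begin{equation}\label{e:Sigma}
\Big\|\sum_{I_1}v_i\Big\|^2\le\sum_{I_1}\big(\|v_i\|^2+\Sigma_i\big)+C\eta^{b+2},\qquad\Sigma_i:=\sum_{j\sim i}\|\Pi_jv_i\|^2 .
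\end{equation}

Fix $i\in I_1$. For some $a'$ we have $d\ell_i^{a'}=s_0+s_1$ with $s_0\in S$, $s_1\perp S$, $|s_0|\le\eta^{-1}$ and $|s_1|>\eta^3$. If $j\sim i$, then
\[
|\{\ell_j^a,s_1\}|\le\sigma+\eta^{3+6d}\le2\eta^{6d}|s_1| .
\]
Thus the set $\{j:j\sim i\}$ and the space $S\oplus\R s_1$ satisfy \eqref{e:S} with $d-1$ in place of $d$. By \eqref{e:Pi}, $\|X_j^a\Pi_j^2v_i\|\le C/L\le\eta^{N'}$ for $j\sim i$. Hence $\mathcal P(d-1)$ applies to the vectors $\Pi_j^2v_i$, and
\[
\Sigma_i^2=\Big\langle\sum_{j\sim i}\Pi_j^2v_i,v_i\Big\rangle^2\le\|v_i\|^2\big(D\Sigma_i+\eta^{2b+6}\big).
\]
It follows that $\Sigma_i\le D\|v_i\|^2+\eta^{b+3}$. Inserting this in \eqref{e:Sigma} proves \eqref{e:I1}.
\end{proof}

We now pass to general symbols by linearizing them on phase space balls of radius $h^{1/3}$.

\begin{proposition}\label{p:bessel}
There are $\e_0>0$ and $N_0\in\mathbb N$ depending only on $n$, and $C,h_0>0$, such that the following holds for $0<h<h_0$, $\eta=h^{\e_0}$, $m\le\eta^{-1}$ and $q\ge1$. Let $F_1,\dots,F_m\in C^\infty(T^*M;\R^K)$ be constant on $\{|\xi|_g\ge4\}$, with $\|F_j\|_{C^{N_0}}\le\eta^{-1/2}$. Assume that $|J|\le q$ whenever $\rho\in T^*M$ and $J\subset\{1,\dots,m\}$ satisfy
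\begin{equation}\label{e:clique}
|F_j(\rho)|\le\eta,\qquad|\{F_i^a,F_j^{a'}\}(\rho)|\le\eta\qquad\text{for all }i,j\in J\text{ and all }a,a' .
\end{equation}
Then for all $v_j\in L^2(M)$,
\[
\Big\|\sum_jv_j\Big\|^2\le Cq\sum_je_j^2,\qquad e_j^2:=\|v_j\|^2+h^{-4/3}\sum_a\|\Op(F_j^a)v_j\|^2 .
\]
\end{proposition}

\begin{proof}
Take $\e_0=1/(6N+6)$, with $N$ from Lemma \ref{l:linear}. Let $\sum\chi_\iota^2=1$ be a partition of unity subordinate to coordinate charts, so that $\|\sum_jv_j\|^2=\sum_\iota\|\sum_j\chi_\iota v_j\|^2$. For $N_0$ large, commuting $\chi_\iota$ with $\Op(F_j^a)$ and replacing $\Op$ by the Weyl quantization in the chart cost $O(h\eta^{-1/2})$ in operator norm. We may therefore work on $\R^n$ with the Weyl quantization $F^w=F^w(x,hD)$. The $v_j$ are then supported in a fixed compact set $\mathcal K$, the $F_j$ are constant outside a fixed compact set with $\|F_j\|_{C^{N_0}}\le C\eta^{-1/2}$, and the hypothesis holds at all $\rho$ over a fixed neighborhood of $\mathcal K$.

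For $\chi_1,\chi_2\in C_c^\infty(\R^n)$ and $\rho=(x_0,\xi_0)$, put
\[
\LL^{\chi_1,\chi_2}_\rho=\chi_1\Big(\frac{hD-\xi_0}{h^{1/3}}\Big)\chi_2\Big(\frac{x-x_0}{h^{1/3}}\Big),\qquad\tn{w_\rho}^2=h^{-2n/3}\int_{\R^{2n}}\|w_\rho\|^2d\rho .
\]
Integrating first in $\xi_0$ and then in $x_0$ gives $\tn{\LL_\rho^{\chi_1,\chi_2}v}=\|\chi_1\|\|\chi_2\|\|v\|$. Fix $\chi_1,\chi_2$ of norm one and drop them from the notation, so that $\tn{\LL_\rho v}=\|v\|$.

Let $Z=(x,hD)$. A component of $Z-\rho$ applied to $\LL_\rho$ produces operators of the same form with coefficients $O(h^{1/3})$. A derivative in $\rho$ does so with coefficients $O(h^{-1/3})$. Hence, for $\zeta,\rho'\in\R^{2n}$ and $l=1,2$,
\begin{equation}\label{e:loc}
\tn{(\zeta\cdot(Z-\rho))^l\LL_\rho v}\le C(h^{1/3}|\zeta|)^l\|v\|,\qquad\tn{(\LL_{\rho+\rho'}-\LL_\rho)v}\le Ch^{-1/3}|\rho'|\|v\| .
\end{equation}

Let $F$ be one of the $F_j^a$, and let $\ell_\rho$ be its first order Taylor polynomial at $\rho$. We claim that
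\begin{equation}\label{e:taylor}
\tn{\ell_\rho^w\LL_\rho v-\LL_\rho F^wv}\le Ch^{2/3}\|F\|_{C^{2n+3}}\|v\| .
\end{equation}
By Fourier inversion, it suffices to treat $F(z)=e^{i\zeta\cdot z}$, with $1+|\zeta|^2$ in place of $\|F\|_{C^{2n+3}}$. In that case, with $A=\zeta\cdot(Z-\rho)$,
\[
F^w-\ell_\rho^w=e^{i\zeta\cdot\rho}(e^{iA}-1-iA),\qquad F^w\LL_\rho=\LL_{\rho+\rho'}F^w,
\]
where $\rho'$ is independent of $\rho$ and $|\rho'|=h|\zeta|$. Since $\|(e^{iA}-1-iA)w\|\le\frac12\|A^2w\|$, the claim follows from \eqref{e:loc}. In particular, the Taylor polynomials $\ell^a_{j,\rho}$ of the $F_j^a$ satisfy
\begin{equation}\label{e:small}
\tn{(\ell^a_{j,\rho})^w\LL_\rho v_j}\le Ch^{2/3}\eta^{-1/2}e_j .
\end{equation}

Let $J_\rho=\{j:|F_j(\rho)|\le\eta\}$. Writing $F_j^a(\rho)=(\ell_{j,\rho}^a)^w-dF_j^a(\rho)\cdot(Z-\rho)$, we get from \eqref{e:loc} and \eqref{e:small} that $\tn{F^a_j(\rho)\LL_\rho v_j}\le Ch^{1/3}\eta^{-1/2}e_j$. Consequently,
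\begin{equation}\label{e:outside}
\tn{\textstyle\sum_{j\notin J_\rho}\LL_\rho v_j}^2\le Cm\,h^{2/3}\eta^{-3}\sum_je_j^2\le C\sum_je_j^2 .
\end{equation}

The functions $\LL_\rho v_j$ vanish unless $x_0$ is within $O(h^{1/3})$ of $\mathcal K$. Fix such a $\rho$. The dilation $x=h^{1/2}\tilde x$ turns the operators $h^{-1/2}(\ell_{j,\rho}^a)^w$ into operators of the type in Lemma \ref{l:linear}, with linear parts $dF_j^a(\rho)$ and Poisson brackets $\{F_i^a,F_j^{a'}\}(\rho)$. Apply that lemma with $J=J_\rho$, integrate in $\rho$, and use \eqref{e:small}. This gives
\[
\tn{\textstyle\sum_{j\in J_\rho}\LL_\rho v_j}^2\le Cq\big(1+h^{1/3}\eta^{-2N-1}\big)\sum_je_j^2\le Cq\sum_je_j^2 .
\]
Together with \eqref{e:outside} and $\tn{\LL_\rho v}=\|v\|$, this completes the proof.
\end{proof}

\section{Small Wronskians and conjugate points}\label{s:jacobi}

The next lemma is the geometric input. We will use it for times that are very close together in Section \ref{s:windows}, and for well separated times in Section \ref{s:few}.

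\begin{lemma}\label{l:index}
There is $C_0=C_0(M,g)$ such that the following holds. Let $0<\tau\le1$, let $\gamma$ be a geodesic, and let $t_1,\dots,t_m\in[t_-+\frac\tau2,t_+-\frac\tau2]$ satisfy $t_{i+1}-t_i\ge\tau$. Suppose there are Jacobi fields $Y_i$ with
\[
Y_i(t_i)=0,\qquad|Y_i'(t_i)|=1,\qquad|\W(Y_i,Y_j)|\le\frac{\tau}{C_0m}.
\]
Then $\gamma(t_-,t_+)$ contains at least $m-2(n-1)$ points conjugate to $\gamma(t_-)$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the index form of $\gamma$ on continuous, piecewise smooth, perpendicular fields vanishing at $t_\pm$. The vectors $z\in\R^m$ with $\sum z_iY_i\equiv0$ form a space of dimension at least $m-2(n-1)$. For such $z$, the broken Jacobi field
\[
V_z(t)=\sum_{i:\,t_i\le t}z_iY_i(t)
\]
is continuous and supported in $[t_1,t_m]$. Its derivative jumps by $z_iY_i'(t_i)$ at $t_i$. Integration by parts therefore gives $\mathcal I(V_z,V)=-\sum_iz_i\langle Y_i'(t_i),V(t_i)\rangle$ for every $V$. In particular,
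\[
\mathcal I(V_z,V_z)=-\sum_{j<i}z_iz_j\W(Y_i,Y_j)\le\frac{\tau}{2C_0}|z|^2 .
\]

Let $\mathbf e_i$ be the parallel field with $\mathbf e_i(t_i)=Y_i'(t_i)$, and set
\[
\tilde V_z(t)=\sum_iz_i\big(1-2|t-t_i|/\tau\big)_+\mathbf e_i(t).
\]
Then $\mathcal I(V_z,\tilde V_z)=-|z|^2$ and $\mathcal I(\tilde V_z,\tilde V_z)\le C_0\tau^{-1}|z|^2$, where $C_0-4$ is a bound for the absolute value of the sectional curvature. Hence
\[
\mathcal I\Big(V_z+\frac\tau{C_0}\tilde V_z,\,V_z+\frac\tau{C_0}\tilde V_z\Big)\le\Big(\frac12-2+1\Big)\frac\tau{C_0}|z|^2 .
\]
So $\mathcal I$ has index at least $m-2(n-1)$, and the Morse index theorem finishes the proof.
\end{proof}

\section{Short spectral windows: Proof of Theorem \ref{t:chain}}\label{s:windows}

We work in a Fermi chart $\mathcal O$, a product of balls with coordinates $x=(x',x'')\in\R^k\times\R^{n-k}$. In it $H=\{x'=0\}$, and $|\xi|_g^2=|\xi'|^2+|\xi''|^2_{H}$ on $H$. Fix $\chi,\tilde\chi\in C_c^\infty(\mathcal O)$ with $\tilde\chi=1$ near $\supp\chi$, and $\beta\in C_c^\infty(-2,2)$ with $\beta=1$ on $[-1,1]$. Let $\eta=h^{\e_0}$ be as in Proposition \ref{p:bessel}. For a small $0<\delta<\frac1{200}$, chosen below, put
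\[
\theta=h^\delta,\qquad\tau=\theta^2 .
\]

\subsection{Preliminaries}
We collect the standard facts that will be used. Let $\Psi$ be the class of operators $\Op(f)+O(h^\infty)$, with smoothing remainder, where $f$ is supported in a fixed compact subset of $T^*M\setminus0$ and its derivatives of order $l$ are $O(\theta^{-4l})$. Such an operator is \emph{microsupported} in a set if $f$ can be chosen with support in that set.

The class $\Psi$ is a $*$-algebra of uniformly bounded operators, and a module over $C^\infty(M)$. Composition corresponds to the product of symbols modulo $h^{1-8\delta}\Psi$. Conjugation by $U(t)$, $|t|\le1$, preserves $\Psi$ and moves microsupports along the flow. Moreover, for $f$ supported in $\{\frac14\le|\xi|_g\le4\}$ and $N_0=N_0(n)$ large,
\begin{gather}
U(t)\Op(f)U(-t)-\Op(f\circ\varphi_t)\in h^{1-8\delta}\Psi,\qquad|t|\le1,\label{e:shortEg}\\
h^{-1}\|U(t)\Op(f)U(-t)-\Op(f\circ\varphi_t)\|+\|f\circ\varphi_t\|_{C^{N_0}}\le Ce^{C_1|t|}\|f\|_{C^{N_0}},\qquad t\in\R,\label{e:longEg}
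\end{gather}
with $C_1=C_1(M,g)$. See \cite[Chapters 4, 11, 14]{Zw} and \cite[Section 3 and Appendix C]{DG}.

The semiclassical trace inequality reads
\begin{equation}\label{e:trace}
\|Ru\|\le Ch^{-k/2}\|u\|_{H_h^{(k+1)/2}} .
\end{equation}
In particular, $\|QR^*\|\le Ch^{-k/2}$ for $Q\in\Psi$.

Finally, we use the restriction estimate of \cite{BGT,Hu} in its form for spectral clusters (see also \cite{Tacy}). If $H'$ is a compact piece of a smooth submanifold of codimension $k'\ge2$, then for $\mu\ge2$,
\begin{equation}\label{e:BGT}
\|E_{[\mu,\mu+1]}u\|_{L^2(H')}\le C\mu^{\frac{k'-1}2}\|u\|\cdot\begin{cases}1,&k'\ge3,\\\sqrt{\log\mu},&k'=2.\end{cases}
\end{equation}

\subsection{Geodesics that cross $H$ at an angle}
The following proposition upgrades a bound for windows of length one to a bound for windows of length $1/T$.

\begin{proposition}\label{p:window}
There are $\delta=\delta(n)$ and $c_0=c_0(M,g)>0$ with the following property. Let $B\in\Psi$ be microsupported in $\{x\in\supp\chi,\ \frac12\le|\xi|_g\le2,\ |\xi_1|\ge\theta\}$, and suppose that
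\begin{equation}\label{e:unit}
\|RBE_{[\mu,\mu+1]}\|\le Ch^{\frac{1-k}2},\qquad\mu\ge0 .
\end{equation}
Then for $h$ small and $1\le T\le c_0\log h^{-1}$,
\[
\|RBE_{[\lambda,\lambda+1/T]}\|\le Ch^{\frac{1-k}2}\sqrt{\q_H(T,\eta^{1/3})/T}.
\]
\end{proposition}

\begin{proof}
Multiplying $B$ on the left by $\beta(|x'|/\theta^4)$ does not change $RB$. So we may assume that $|x'|\le2\theta^4$ on its microsupport.

\smallskip
\noindent\emph{Step 1: The observables.}
Let $\nu=H_px_1$, so that $\nu=\xi_1/|\xi|_g$ over $H$. Let $\mathcal O_1\Subset\mathcal O$ be a neighborhood of $\supp\tilde\chi$, and set
\[
\Gamma=\{x\in\mathcal O_1,\ x_1=0,\ \tfrac14<|\xi|_g<4,\ |\nu|>\theta/16\}.
\]
Along a trajectory starting on $\Gamma$, $\nu$ changes by $O(\tau)=o(\theta)$ for $|t|\le6\tau$. Hence $x_1$ is strictly monotone during that time. It follows that $(s,\rho^*)\mapsto\varphi_s(\rho^*)$ is a diffeomorphism from $(-3\tau,3\tau)\times\Gamma$ onto an open set $\Omega$. This map has bounded derivatives and Jacobian $\pm\nu(\rho^*)$. By Cramer's rule and induction, the derivatives of order $l\ge1$ of its inverse $\rho\mapsto(s(\rho),\rho^*(\rho))$ are $O(\theta^{1-2l})$.

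Let $\psi_1\in C_c^\infty(\frac14,4)$ equal $1$ near $[\frac12,2]$. On $\Omega$ define
\[
\kappa=\beta\Big(\frac{2s}{3\tau}\Big)\cdot\Big[\tilde\chi(x)\psi_1(|\xi|_g)\big(1-\beta(8\nu/\theta)\big)\Big](\rho^*),\qquad y_a=x_a(\rho^*),\quad2\le a\le k .
\]
Thus $(y_2,\dots,y_k)$ records by how much a geodesic misses $H$ as it crosses $\{x_1=0\}$. Extending $\kappa$ by zero, put
\[
F=(F^1,\dots,F^k)=(1-\kappa,\ \kappa y_2,\dots,\kappa y_k).
\]
The derivatives of $F$ of order $l$ are $O(\theta^{-3l})$. For $|t|\le\tau$ we have:
\begin{enumerate}
\item[(i)] $\kappa=1$ near the image under $\varphi_t$ of the microsupport of $B$.
\item[(ii)] $F^a\circ\varphi_t$ vanishes on $\{x'=0\}$ for $a\ge2$.
\end{enumerate}
For (i), note that $|\nu|\ge\theta/3$ and $|x_1|\le2\theta^4$ on the microsupport. So the trajectory reaches $\{x_1=0\}$ in time $O(\theta^3)$, at a point where $|\nu|>\theta/4$. For (ii), if $x'(\rho)=0$ and $\varphi_t(\rho)\in\Omega$, then the monotonicity of $x_1$ forces $\rho^*(\varphi_t(\rho))=\rho$.

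Now set
\[
m=\lfloor T/(10\tau)\rfloor,\qquad t_j=10j\tau,\qquad F_j=F\circ\varphi_{t_j},\qquad1\le j\le m .
\]
Choose $\delta$ and $c_0$ so small that, for small $h$, each of the following is at most $\eta^{-1/10}$: the numbers $m$ and $\tau^{-1}$; the norms $\|F_j\|_{C^{N_0}}$; the right hand side of \eqref{e:longEg} for $f=\kappa$ or $f=\kappa y_a$ and $|t|\le T$; and the Lipschitz constant of $\varphi_t$ on $\{\frac18\le|\xi|_g\le8\}$ for $|t|\le T+1$.

\smallskip
\noindent\emph{Step 2: The waves.}
Let $f\in L^2(H)$ have norm one, and let $\phi\in C_c^\infty(-1,1)$ be a probability density. Define
\[
v=\int\phi(t)U(\tau t)B^*R^*f\,dt,\qquad v_j=U(t_j)v,\qquad e=\tau^{-1/2}h^{\frac{1-k}2}.
\]
The vector $v$ is a fixed Schwartz function of $\tau(\Lambda-\lambda)$ applied to $B^*R^*f$. Summing the square of the dual of \eqref{e:unit} over unit windows gives $\|v\|\le Ce$. We claim that
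\begin{equation}\label{e:quasi}
\|\Op(F^a)v\|\le Ch^{2/3}e,\qquad1\le a\le k .
\end{equation}

For $a=1$, the left hand side is $O(h^\infty)$ by (i). For $a\ge2$ and $|t|\le\tau$, let $A=\Op(F^a)$ and $A_t=U(-t)AU(t)$. By (ii), Taylor's formula in $x'$, and \eqref{e:shortEg},
\[
A_t\in h^{-4\delta}\sum_{l\le k}\Psi\,x_l+h^{1-12\delta}\Psi ,
\]
where the $x_l$ are extended to $M$ with a cutoff. Since $x_lR^*=0$, for $Q\in\Psi$ we have $x_lQR^*=[x_l,Q]R^*\in h^{1-8\delta}\Psi R^*$. Therefore $A_tQR^*\in h^{1-12\delta}\Psi R^*$. Using this twice, and then \eqref{e:trace}, we find
\[
\|A^2v\|\le\sup_{|t|\le\tau}\|A_t^2B^*R^*f\|\le Ch^{2-24\delta-k/2}\le Ch^{3/2-24\delta}e .
\]
As $A$ is self-adjoint, $\|Av\|^2\le\|v\|\|A^2v\|$. Since $24\delta<\frac16$, this proves \eqref{e:quasi}. By \eqref{e:longEg} we conclude that
\begin{equation}\label{e:ej}
\|v_j\|+h^{-2/3}\sum_a\|\Op(F_j^a)v_j\|\le Ce .
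\end{equation}

\smallskip
\noindent\emph{Step 3: From commuting observables to focal chains.}
Suppose that $\rho$ and $J\ne\emptyset$ satisfy \eqref{e:clique}. We show that
\begin{equation}\label{e:Jbound}
|J|\le C\,\q_H(T,\eta^{1/3}),\qquad C=C(M,g).
\end{equation}

Let $j_0=\min J$. Since $|F_{j_0}(\rho)|\le\eta$, the point $\varphi_{t_{j_0}}(\rho)$ lies in $\Omega$, and its crossing point $\rho^*$ has $|x'|\le2\eta$. Replace the $x'$ coordinates of $\rho^*$ by zero and flow back for the same time. This moves $\rho$ by $O(\eta^{9/10})$, so the $F_j$ and their brackets change by $O(\eta^{7/10})$. After this change, \eqref{e:clique} holds with $\eta^{1/2}$ in place of $\eta$.

Let $\gamma$ be the geodesic determined by the new point $\rho$. For each $j\in J$ there is then a unique $s_j$ with $|s_j-t_j|<3\tau$ and $\varphi_{s_j}(\rho)\in\Gamma$. These times satisfy
\[
\gamma(s_{j_0})\in H,\qquad d(\gamma(s_j),H)\le C\eta^{1/2},\qquad4\tau\le|s_i-s_j|\le T\quad(i\ne j).
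\]

For $a\ge2$, consider near $\rho$ the functions
\[
y_j^a=y_a\circ\varphi_{s_j}=y_a\circ\varphi_{t_j}=F_j^a/(1-F_j^1).
\]
The last expression shows that their mutual Poisson brackets at $\rho$ are $O(\eta^{1/2})$. They are homogeneous of degree zero in $\xi$, so this remains true after rescaling $\rho$ to lie in $S^*M$, which we now do.

At a point of $\Gamma$ we have $dy_a=dx_a-(\dot x_a/\dot x_1)\,dx_1$, where the dot denotes $H_p$. This covector involves no $d\xi$ and annihilates $\dot\gamma$. Thus the Hamiltonian vector field of $y_a$ at $\varphi_{s_j}(\rho)$ is vertical and tangent to $S^*M$. It follows that the Hamiltonian vector field of $y_j^a$ at $\rho$ corresponds to a perpendicular Jacobi field $Y_j^a$ along $\gamma$ with
\[
Y_j^a(s_j)=0,\qquad(Y_j^a)'(s_j)=-\nabla x_a+\frac{\dot x_a}{\dot x_1}\nabla x_1 .
\]
In particular, $|\sum_az_a(Y_j^a)'(s_j)|\ge|z|/C$ for $z\in\R^{k-1}$. Under the correspondence between tangent vectors and Jacobi fields, the symplectic form is the Wronskian up to sign. Hence $|\W(Y_i^a,Y_j^{a'})|=|\{y_i^a,y_j^{a'}\}(\rho)|$. The spaces $W_j=\operatorname{span}\{Y_j^2,\dots,Y_j^k\}$ therefore have dimension $k-1\ge1$, and
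\begin{equation}\label{e:Wsmall}
|\W(Y,Z)|\le C\eta^{1/2}|Y'(s_i)||Z'(s_j)|,\qquad Y\in W_i,\ Z\in W_j .
\end{equation}

Since $\eta^{1/2}=o(\tau)$, Lemma \ref{l:index} applies to any $2n-1$ of the times $s_j$. These cannot lie in an interval of length $\frac12\inj(M)$, because a segment shorter than $\inj(M)$ has no conjugate points. So each interval of length one contains at most $C(M,g)$ of the $s_j$. Selecting greedily, starting from $s_{j_0}$, we find at least $|J|/C$ of them with mutual distances at least one. By \eqref{e:Wsmall}, after a translation of time they form a $(T,\eta^{1/3})$-focal chain. This proves \eqref{e:Jbound}.

\smallskip
\noindent\emph{Step 4: Conclusion.}
By \eqref{e:ej}, \eqref{e:Jbound} and Proposition \ref{p:bessel},
\[
\Big\|\sum_jv_j\Big\|^2\le C\q_H(T,\eta^{1/3})\,me^2 .
\]
On the other hand, $\sum_jv_j=\mathsf m(\Lambda-\lambda)B^*R^*f$, where
\[
\mathsf m(\sigma)=\sum_j\int\phi(t)\exp\big(i(t_j+\tau t)\sigma\big)\,dt .
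\]
For $0\le\sigma\le1/T$ we have $\operatorname{Re}\mathsf m(\sigma)\ge m\cos(1+\tau)\ge m/2$. Since $m\tau\ge T/20$,
\[
\|E_{[\lambda,\lambda+1/T]}B^*R^*f\|^2\le C\q_H(T,\eta^{1/3})\frac{e^2}m\le Ch^{1-k}\frac{\q_H(T,\eta^{1/3})}T .
\]
The proposition follows by duality.
\end{proof}

\subsection{Proof of Theorem \ref{t:chain}}
We first show that for every $\alpha\in(0,1)$, for $h$ small and $1\le T\le c_0\log h^{-1}$,
\begin{equation}\label{e:windowFinal}
\|\RR E_{[\lambda,\lambda+1/T]}\|\le Ch^{\frac{1-k}2}\sqrt{\q_H(T,\eta^{1/3})/T}.
\end{equation}
By a partition of unity, it suffices to estimate $\RR\chi\psi(h\Lambda)E_{[\lambda,\lambda+1/T]}$, where $\psi\in C_c^\infty(\frac12,2)$ equals $1$ near $1$.

\smallskip
\noindent\emph{The case $k\ge3$.}
Let
\[
G=\chi\,\beta(hD_{x_1}/\theta)\,\tilde\chi,\qquad B=(\chi-G)\psi(h\Lambda).
\]
The operator $\beta(hD_{x_1}/\theta)$ is convolution in $x_1$ with a function of $L^2$ norm $C(\theta/h)^{1/2}$. Therefore
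\[
\|RGu\|\le C(\theta/h)^{1/2}\|\tilde\chi u\|_{L^2(H')},\qquad H'=\{x_2=\dots=x_k=0\}.
\]
As $H'$ has codimension $k-1\ge2$, \eqref{e:BGT} gives, for all $\mu\ge0$,
\begin{equation}\label{e:glancing}
\|RG\psi(h\Lambda)E_{[\mu,\mu+1]}\|^2\le C\theta\log(h^{-1})\,h^{1-k}\le Ch^{1-k}/T .
\end{equation}
This disposes of the term containing $G$. The operator $B$ belongs to $\Psi$ and has the microsupport required in Proposition \ref{p:window}. It satisfies \eqref{e:unit} by \eqref{e:glancing} and by \eqref{e:BGT} for $H$. So \eqref{e:windowFinal} follows from that proposition.

\smallskip
\noindent\emph{The case that $k=2$ or $H$ is a point.}
Let $c_1>0$ be small and take $\psi$ supported in $(1-c_1,1+c_1)$. Using a partition of unity independent of $h$, write
\[
\chi\psi(h\Lambda)=B_0+B_1+\dots+B_k+O(h^\infty),\qquad B_l=\chi\Op(b_l)\psi(h\Lambda).
\]
Here, for $l\ge1$, $b_l$ is supported near $\{x'=0\}$, in a region where $|\xi_l|\ge c_1$ and $\partial_{\xi_l}|\xi|_g^2\ne0$. On $\supp b_0\cap\{x'=0\}$ we have $|\xi'|\le2kc_1$.

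If $c_1$ is small, then $|\xi''|_H>\sqrt\alpha$ on the part of the microsupport of $B_0$ lying over $H$. When $H$ is a point, that part is empty. In either case, $\RR B_0=O(h^\infty)$.

Let $l\ge1$ and $u=E_{[\mu,\mu+1]}u$. Then $B_lu=0$ unless $h\mu$ is close to $1$, and $\|(-h^2\Delta_g-h^2\mu^2)B_lu\|\le Ch\|u\|$. Since $\partial_{\xi_l}|\xi|_g^2\neq0$ on $\supp b_l$, this equation factors microlocally into an evolution equation in $x_l$. The energy estimate for that equation (see \cite[Section 2]{KTZ} or \cite[Chapter 7]{Zw}) gives
\[
\sup_{x_l}\|B_lu\|_{L^2(\R^{n-1})}\le C\|u\| .
\]
Bernstein's inequality in the other $k-1$ normal variables now yields \eqref{e:unit} for $B_l$. Proposition \ref{p:window}, with $x_l$ in the role of $x_1$, proves \eqref{e:windowFinal}. When $H$ is a point, the chart is a normal coordinate chart and all constants are uniform over $M$.

\smallskip
\noindent\emph{Summation over windows.}
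Put $\e=\e_0/4$ and $c=c_0/2$. Let $|h\mu-1|\le2c_2$, where $c_2>0$ is small in terms of $\alpha$. Apply \eqref{e:windowFinal} with $\mu^{-1}$ in place of $h$ and $\sqrt\alpha$ in place of $\alpha$. For $1\le T\le c\log h^{-1}$ and small $h$, we obtain
\[
\|\RR E_{[\mu,\mu+1/T]}\|\le Ch^{\frac{1-k}2}\sqrt{\q_H(T,h^\e)/T}.
\]

Write $u=u_\infty+\sum_{|j|\le c_2T/h}u_j$, where $u_j=E_{[\lambda+j/T,\lambda+(j+1)/T)}u$. By Cauchy--Schwarz and the spectral theorem,
\[
\sum_j\|u_j\|\le C\Big(\sum_j(1+j^2)\|u_j\|^2\Big)^{1/2}\le C\Big(\|u\|+\frac Th\|Pu\|_{\Hk}\Big).
\]
On the spectral support of $u_\infty$, the operator $h\Lambda$ stays away from $1$. So \eqref{e:trace} gives $\|\RR u_\infty\|\le Ch^{-k/2}\|Pu\|_{\Hk}$, which is smaller than the required bound. Adding these estimates proves the theorem.\qed

\section{Few conjugate points: Proof of Theorems \ref{t:noConj}, \ref{t:fewConj} and \ref{t:index}}\label{s:few}

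In view of Theorem \ref{t:chain}, it remains to bound the length of focal chains.

\begin{proof}[Proof of Theorems \ref{t:noConj} and \ref{t:index}]
Consider a $(T,h^\e)$-focal chain of length $m\ge3$. For small $h$ we have $mh^\e\le(T+1)h^\e\le1/C_0$. Choose $Y_i\in W_i$ with $|Y_i'(t_i)|=1$. Apply Lemma \ref{l:index} to the times $t_2,\dots,t_{m-1}$, with $\tau=1$ and $[t_-,t_+]=[0,T]$. This gives $m-2-2(n-1)\le\mathcal N_H(T)$, and hence
\[
\q_H(T,h^\e)\le2n+\mathcal N_H(T).
\]
Theorem \ref{t:index} now follows from Theorem \ref{t:chain}. Theorem \ref{t:noConj} is the case $\mathcal N_H\equiv0$ and $T=c\log h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fewConj}]
Put $d=2k-n-1\ge1$. We use \cite[Proposition 6.1]{CG} in the following form. There is $C_2=C_2(M,g)\ge1$ such that, if $t>0$, $0<\varsigma<C_2^{-1}e^{-C_2t}$, and $\gamma(t-2\varsigma,t+2\varsigma)$ contains fewer than $d$ points conjugate to $\gamma(0)$, then
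\begin{equation}\label{e:CG}
|Y'(0)|\le C_2\varsigma^{-1}e^{C_2t}|Y(t)|
\end{equation}
for all $Y$ in some $(n-d)$-dimensional space of Jacobi fields vanishing at $0$.

Let $T=c'\log h^{-1}$ and $\varsigma=\frac12\min\{r_T,C_2^{-1}e^{-C_2T}\}$. Choose $c'=c'(M,g,a)\le c$ so that $C_2\varsigma^{-1}e^{C_2T}h^\e<1$ for small $h$. Consider a $(T,h^\e)$-focal chain and an index $i\ge2$.

The space $\{Z'(t_i):Z\in W_i\}$ has dimension $k-1$. Its orthogonal complement in $\dot\gamma(t_i)^\perp$ has dimension $n-k$. Hence the fields $Y\in W_1$ for which $Y(t_i)=Z'(t_i)$ for some $Z\in W_i$ form a space of dimension at least $(k-1)-(n-k)=d$. For such $Y$,
\[
|Y(t_i)|^2=|\W(Y,Z)|\le h^\e|Y'(0)||Y(t_i)|,
\]
so \eqref{e:CG} fails at $t=t_i$ unless $Y=0$.

The Jacobi fields vanishing at $0$ form a space of dimension $n-1$, in which subspaces of dimensions $d$ and $n-d$ must meet nontrivially. Therefore $\gamma(t_i-2\varsigma,t_i+2\varsigma)$ contains at least $d$ points conjugate to $\gamma(0)$. Since $h^\e<2\varsigma\le r_{t_i}$, the time $t_i$ is exceptional.

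An interval of length one contains at most two of the $t_i$. Thus $\q_H(T,h^\e)\le2q+1$, and Theorem \ref{t:chain} gives \eqref{e:main} with the stated uniformity.
\end{proof}

\section{Codimension two in flat tori: Proof of Theorem \ref{t:sharp}}\label{s:torus}

It is enough to treat $n=3$. For larger $n$, take the product of the example with $\R^{n-3}/2\pi\mathbb Z^{n-3}$ and use functions independent of the new variables. We look for a curve
\[
H=\{(t,z(t),0)\},\qquad z\in C^\infty(\R/2\pi\mathbb Z),\quad\|z\|_{C^1}\le1 .
\]

Suppose that \eqref{e:main} holds with $Ru$ in place of $\RR u$. Splitting a unit window into $O(\log\mu)$ windows of length $1/\log\mu$ gives $\|RE_{[\mu,\mu+1]}\|^2\le C(1+\mu)$. Let $\phi$ be an even Schwartz function whose Fourier transform $\hat\phi$ is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. Then
\[
\big\|R\big(\phi(\Lambda-\lambda)+\phi(\Lambda+\lambda)\big)R^*\big\|\le C\lambda,\qquad\lambda\ge1 .
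\]
On $\R^3$, the kernel of $\phi(\Lambda-\lambda)+\phi(\Lambda+\lambda)$ at distance $r$ is $-(2\pi^2r)^{-1}\partial_r(\hat\phi(r)\cos\lambda r)$. By Poisson summation, the kernel on the torus equals $\lambda\sin(\lambda r)/(2\pi^2r)$ for $r\le\frac12$. Testing against the measure $e^{i\lambda t}\mathbf 1_I(t)\,dt$ on $H$, for an interval $I\subset(0,\frac14)$, we get
\begin{equation}\label{e:Q}
Q_\lambda(I):=\iint_{I\times I}\frac{\sin\lambda r}{r}\cos\big(\lambda(t-s)\big)\,dt\,ds\le C|I| ,
\end{equation}
where $r^2=(t-s)^2+(z(t)-z(s))^2$ and $C$ is independent of $I$ and $\lambda$. We construct $z$ for which \eqref{e:Q} fails.

Suppose first that $z=\lambda^{-1/2}\zeta$ on $I$, with $\zeta$ a fixed smooth function, and put
\[
\Phi(t,s)=\frac{(\zeta(t)-\zeta(s))^2}{2|t-s|}.
\]
Then $r=|t-s|(1+O(\lambda^{-1}))$ and $\lambda r=\lambda|t-s|+\Phi+O(|t-s|/\lambda)$. Consequently,
\[
Q_\lambda(I)=\frac12\iint_{I\times I}\frac{\sin\Phi+\sin(2\lambda|t-s|+\Phi)}{|t-s|}\,dt\,ds+o(1).
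\]
The function $(e^{i\Phi}-1)/|t-s|$ is bounded. So the Riemann--Lebesgue lemma and the Dirichlet integral give
\begin{equation}\label{e:limit}
\lim_{\lambda\to\infty}Q_\lambda(I)=\frac\pi2|I|+\frac12\mathcal J(\zeta,I),\qquad\mathcal J(\zeta,I):=\iint_{I\times I}\frac{\sin\Phi}{|t-s|}\,dt\,ds .
\end{equation}

For each $I$, the quantity $\mathcal J(\zeta,I)$ can be made arbitrarily large. To see this, let $\zeta$ be Brownian motion mollified at scale $\varsigma$. Then $\Phi(t,s)$ has the law of $b\mathsf G^2$, where $\mathsf G$ is a standard Gaussian, $0\le b\le C_\varsigma|t-s|$, and $b\to\frac12$ as $\varsigma\to0$ for $t\ne s$. Now
\[
\mathbb E\sin(b\mathsf G^2)=\operatorname{Im}(1-2ib)^{-1/2}
\]
is non-negative, and it is positive at $b=\frac12$. Since $\iint_{I\times I}|t-s|^{-1}dt\,ds=\infty$, Fubini's theorem and Fatou's lemma show that $\mathbb E\,\mathcal J(\zeta,I)\to\infty$ as $\varsigma\to0$.

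Finally, choose closed intervals $I_j\subset(0,\frac14)$, $j\ge1$, with pairwise disjoint neighborhoods. Choose smooth $\zeta_j$, supported in these neighborhoods, with $\mathcal J(\zeta_j,I_j)\ge2j|I_j|$. By \eqref{e:limit}, there are $\lambda_j$ so large that $\|\lambda_j^{-1/2}\zeta_j\|_{C^j}\le2^{-j}$, and that $Q_{\lambda_j}(I_j)\ge j|I_j|$ whenever $z=\lambda_j^{-1/2}\zeta_j$ on $I_j$. Then $z=\sum_j\lambda_j^{-1/2}\zeta_j$ is smooth and violates \eqref{e:Q}.\qed

\end{document}
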